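\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\sem}[1]{\llbracket #1\rrbracket^{\K}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\pz}{Player~$0$}
\newcommand{\po}{Player~$1$}

\title{The Values of the Quantitative $\mu$-Calculus\\
on Initialised Linear Hybrid Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
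\maketitle

\begin{abstract}
Fischer and Kaiser showed that the value of a quantitative $\mu$-calculus
formula on an initialised linear hybrid system can be approximated up to an
additive error in \textsc{8Exptime}. We show that its distance from any
given rational can be approximated up to a \emph{relative} error in
\textsc{Exptime}, which is optimal, although this distance may be doubly
exponentially small. We also prove a converse, and so determine exactly which
real numbers are values: those whose signed distance from $p/q$ can be
computed with relative error $1/n$ in time polynomial in $|p|$, $q$ and $n$.
They include all real algebraic numbers, $\pi$ and Liouville's constant.
As a consequence, we determine for every real threshold whether comparison
with it is decidable.
\end{abstract}

\section{Introduction}

A quantitative temporal logic answers a question about a system with a
number, for instance the largest safety margin that a controller can
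maintain. For hybrid systems, a general result of this kind is due to Fischer
and Kaiser \cite{FK12}. They consider the quantitative $\mu$-calculus of
\cite{FGK10} on initialised linear hybrid systems, a class at the border of
decidability \cite{HKPV98}. By a reduction to counter parity games
\cite{BKL12}, they approximate the value of a formula within $1/n$ in
\textsc{8Exptime}. To our knowledge this is still the best published bound.
They ask for the true complexity, and whether the exact value can be computed.

An additive error says little about a small margin. In these systems a value
can be positive and yet doubly exponentially small, so that a uniform
discretisation of time needs doubly exponentially many cells to see it. Our
first result is that a single exponential suffices all the same. For any
rational $r$, the difference between the value and $r$ can be computed up to
a factor $1\pm1/n$ in \textsc{Exptime}. This includes additive approximation
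and exact comparison with rationals. For a fixed system and formula the
algorithm is a fully polynomial scheme.

Our second result is that nothing more is true of a value. Every real number
that has such a scheme is the value of a fixed safety formula, or of its
negation, on a system all of whose variables are clocks. The condition is
partly computational and partly Diophantine: it admits Liouville's constant,
but excludes some numbers whose digits are trivial to compute. It follows
that comparing a value with $\sqrt2$ or with $\pi$ is undecidable. In
particular, values cannot be computed in any notation in which they can be
compared with algebraic numbers.

We take the model-checking games and the reduction to clocks from
\cite{FK12}, and use regions \cite{AD94} and difference bounds \cite{Dill89}
in the usual way. The main new tool for the algorithm is a lemma on games in
which weights accumulate along traces. Such traces are familiar from
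size-change termination \cite{LJB01} and from distance automata, for which
Colcombet and Daviaud \cite{CD16} proved an approximation theorem on words.
Games with several consumable resources are studied in \cite{BCKN12}. Our
proof orders its counters by age, as in Safra's construction \cite{Safra88},
and uses an induction in the style of Rackoff \cite{Rackoff78}. For the
converse, we let one player challenge the arithmetic of the other, an idea
known from weighted timed games \cite{BBM06}. There a challenge is settled by
a cost. Here it is settled by a further computation, which can itself be
challenged. Miller \cite{Miller00} showed that irrational constants make timed
automata undecidable; all constants in our systems are rational. Recent work
on approximation for weighted timed games \cite{VO26} concerns accumulated
costs, which are a different kind of payoff.

\medskip\noindent\textbf{Organisation.}
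Section~\ref{sec:def} fixes the notation and states the results.
Section~\ref{sec:trace} proves the lemma on traces. In Section~\ref{sec:gap}
we translate between hybrid systems and games on points of the unit interval,
and in Section~\ref{sec:demand} we discretise these games on a logarithmic
scale. Section~\ref{sec:conv} constructs a game with a prescribed value, and
Section~\ref{sec:concl} assembles the proofs. The algorithm takes the
following steps.
\[ \K,\varphi\ \leadsto\ \text{interval game}\ \leadsto\ \text{gap game}\
\leadsto\ \text{demand game}\ \leadsto\ \text{finite parity games.} \]

\section{Hybrid Systems and Quantitative Logics}\label{sec:def}

We use the definitions of \cite{FK12}. All finite constants are rational and
written in binary, and all delays are finite.

A \emph{linear hybrid system} $\K$ is a finite graph of locations with
variables $y_1,\dots,y_M$. Each location $v$ has a rate $\delta_i(v)$ for each
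variable and a value in $\mathbb Q\cup\{\pm\infty\}$ for each predicate. Each
edge has finitely many labels $(I,\overline C,R)$, consisting of an interval
$I$ of delays, an interval $C_i$ for each variable, and a set $R$ of
variables. The label can be used in the state $(v,\overline y)$ if
$y_i\in C_i$ for all $i$. Then some time $t\in I$ passes, each $y_i$ grows by
$\delta_i(v)t$, and the variables in $R$ are set to $0$. The system is
\emph{initialised} if each variable is reset whenever its rate changes.
A \emph{clock} is a variable that always has rate $1$.

Formulae are built from predicates, variables $y_i$ and fixed-point variables
using $\neg,\wedge,\vee,\Box,\Diamond,\mu,\nu$. They denote functions from
states to $\mathbb R\cup\{\pm\infty\}$. Negation changes the sign, $\wedge$
and $\vee$ are minimum and maximum, $\Box$ and $\Diamond$ are infimum and
supremum over successors, and $\mu,\nu$ are least and greatest fixed points.
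We write $\sem\varphi$ for the value of a closed formula in a designated
initial location, with all variables $0$.

An \emph{interval parity game} is played on such a system. Each location has
an owner, who chooses the successor state, and a priority. A play that cannot
be continued has a payoff $ay_i+b$ specified by its last location, where $b$
may be infinite. An infinite play has payoff $\infty$ if the least priority
seen infinitely often is even, and $-\infty$ otherwise. \pz{} (she) maximises
and \po{} (he) minimises. By \cite[Section~3.1]{FK12}, which builds on
\cite{FGK10}, these games are determined, and $\sem\varphi$ is the value of
the usual model-checking game of $\K$ and $\varphi$. This is an interval
parity game of polynomial size, and it is initialised if $\K$ is.

\begin{thm}\label{thm:alg}
Given an initialised linear hybrid system $\K$, a formula $\varphi$, a
rational $r=p/q$ and an integer $n>0$, one can decide in exponential time
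whether $\sem\varphi$ is $\infty$ or $-\infty$, and otherwise compute a
rational $s$ with
\[ \bigl|\sem\varphi-s\bigr|\ \le\ \tfrac1n\,\bigl|\sem\varphi-r\bigr| . \]
An approximation with additive error below $1/n$ can also be computed in
exponential time. For fixed $\K$ and $\varphi$, the time is polynomial in
$|p|$, $q$ and $n$.
\end{thm}

\begin{defi}
A real number $\tau$ is \emph{sharply approximable} if some algorithm, given
integers $p$ and $q,n>0$, outputs a fraction $s$ with
$|\tau-s|\le|\tau-p/q|/n$ in time polynomial in $|p|$, $q$ and $n$.
\end{defi}

\begin{exa}
Suppose that $\tau$ can be approximated within $1/n$ in time polynomial in
$n$, and that $|\tau-p/q|\ge q^{-O(1)}$ for all $p$ and all $q\ge2$. Then
$\tau$ is sharply approximable. This covers algebraic irrationals and, by
\cite{Mahler53}, the number $\pi$. Liouville's constant $\sum_k2^{-k!}$ is
sharply approximable too: output the $k$-th partial sum for the least $k$
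with $2^{k!}>4qn$. On the other hand, let $t_1=2$ and $t_{k+1}=2^{2^{t_k}}$.
The number $\sum_k1/t_k$ is not sharply approximable. If $p/q$ is its $k$-th
partial sum and $n=2$, then $q=t_k$, while every correct answer has about
$2^{q}$ bits or more.
\end{exa}

Let $\varphi_0=\nu X.\bigl((P_0\wedge\Diamond X)\vee(P_1\wedge\Box X)\vee
(P_2\wedge y)\bigr)$.

\begin{thm}\label{thm:char}
For a real number $\tau$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\tau$ is the value of a formula on an initialised linear hybrid system.
\item $\tau$ is sharply approximable.
\item $\tau$ is the value of $\varphi_0$ or $\neg\varphi_0$ on a system all of
whose variables are clocks.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:thr}
Fix $\theta\in\mathbb R$. The problem whether $\sem\varphi\ge\theta$, for a
given initialised $\K$ and $\varphi$, is decidable if and only if $\theta$ is
rational, or $\theta$ is computable but not sharply approximable.
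\end{cor}

\section{Trace Games}\label{sec:trace}

An \emph{arena} is a finite directed multigraph with an initial position, in
which each position has an owner and a priority in $\{0,\dots,d\}$. Its
\emph{size} $S\ge2$ counts positions and edges. Positions without outgoing
edges are \emph{terminal}. When we split a move into several choices, the
auxiliary positions get the largest priority, so that they do not affect the
parity condition. When we say that a player \emph{must leave} a loop, its
positions get a new largest priority that is bad for this player. We use that
finite parity games are positionally determined \cite{EJ91} and solvable in
time $S^{O(d+1)}$.

\begin{defi}
A \emph{trace game} is an arena in which each position has at most $m$
\emph{slots}, and each terminal position is marked as won or lost for \pz.
Each edge carries \emph{links} $(x,y,w)$, where $x$ is a slot of its source,
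$y$ is a slot of its target, and $w\ge0$ is a real weight. A \emph{trace} of a
play is a finite path of links along consecutive edges, starting at any
moment. Its weight is the sum of their weights. \pz{} \emph{wins with bound}
$W$ if she can ensure that the play ends in a won position or satisfies the
parity condition, and that all traces have weight at most $W$.
\end{defi}

A winning strategy may spread the weight of a trace over very many small
links. The next lemma shows that a little slack makes this unnecessary. It is
essential that the bound depends on $N$ only through $\log N$.

\begin{lem}\label{lem:sparse}
There is a polynomial $f=f(m,d)$ with the following property. Let
$0<\eta\le\frac12$ and $N\ge2$, and let all positive weights be at least
$W/N>0$. If \pz{} wins with bound $W$, then she wins with bound $(1+\eta)W$ by
a strategy under which every trace has at most $(S\log_2 N/\eta)^{f}$ links of
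positive weight.
\end{lem}

\begin{proof}
Put $\gamma=\eta/(4(m+d+1))$.

\emph{Step 1: integer weights and no priorities.}
Round all weights up to multiples of $\gamma W/N$, and take this number as the
unit. Weights grow by a factor of at most $1+\gamma$, so \pz{} wins with bound
$W_1=\fl{(1+\gamma)N/\gamma}$. Recording for each slot the largest weight of
a trace ending in it gives a parity game with at most $P=S(W_1+1)^m$
positions, apart from a losing sink. Under a positional winning strategy, an
odd priority occurs at most $P$ times in any part of a play that contains no
smaller priority.

Multiply all weights by $P$, and add a slot for each odd priority $p$. Link
this slot to itself with weight $W_1$ on edges that leave priority $p$, with
weight $0$ on edges that leave a larger priority, and not at all on other
edges. Then \pz{} wins with bound $W_2=PW_1$, and every infinite play with
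bounded traces satisfies the parity condition. We can therefore ignore
priorities. From now on $m$ stands for $m+d$.

\emph{Step 2: the ledger game.}
For an integer $c\ge1$, \emph{rounding} $c$ means replacing it by
$\fl{(1+\gamma)^k}$, where $k$ is least with $(1+\gamma)^k\ge c$. The result
lies in $[c,(1+\gamma)c]$. The number $0$ is rounded to itself.

A \emph{ledger} is a list of entries $(c,T)$, where $c\in\mathbb N$ and $T$ is
a non-empty set of slots of the current position. The \emph{load} of a slot is
the sum of the numbers $c$ of the entries that contain it. The ledger game
starts with the empty ledger, and the players move in the arena as before.
After each move, \po{} selects for each slot of the new position at most one
link ending in it. Following selected links backwards from a slot gives a
trace, its \emph{lineage}. The ledger is updated as follows.
\begin{enumerate}[(i)]
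\item Each set $T$ is replaced by the set of slots whose selected link starts
in $T$. For each selected link $(x,y,w)$, the entry $(w,\{y\})$ is appended.
\item Entries with an empty set are deleted. Entries with equal sets are
merged into the first of them, and their numbers are added.
\item The \emph{level} of the move is the largest $j$ such that the first $j$
old entries still occupy the first $j$ places. The numbers in all later places
are rounded.
\end{enumerate}
The sets in a ledger are distinct, and any two are nested or disjoint. So
there are at most $2m$ places. Each entry accounts for a collection of
selected links, and the entries containing a slot account exactly for its
lineage. Consider the entry in place $i$ after a move of level $j$.
\begin{itemize}
\item[$(*)$] If $i>j$, it is composed of new entries and of old entries from
places greater than $i$. If $i\le j$, it is the old entry of place $i$, merged
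with such entries, and it has not been rounded.
\end{itemize}
By induction, the number in place $i$ is at least the total weight of its
links, and at most $(1+\gamma)^{2m+1-i}$ times this weight. Hence \pz{} can
avoid lost positions and keep all loads at most $W_3=(1+\gamma)^{2m}W_2$. Let
$\mathcal W$ be the finite set of pairs of a position and a ledger from which
she can do so.

\emph{Step 3: few positive links on lineages.}
\pz{} maintains a pair in $\mathcal W$ and moves so as to stay in
$\mathcal W$. After each move of level $j$, she also raises the numbers in the
first $j$ places to a componentwise maximal vector for which the pair is still
in $\mathcal W$. Loads remain upper bounds for the weights of lineages, so
these weights are at most $W_3$.

The \emph{signature} of a move of level $j$ consists of $j$, the new position,
the list of sets, and the numbers after place $j$. These numbers have just
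been rounded, so the number $\Sigma$ of signatures is at most
\[ (2m+1)\cdot S\cdot2^{2m^2}\cdot O(\log (2W_2)/\gamma)^{2m}. \]
Call a move of level at least $j$ \emph{$j$-active} if it adds a link of
positive weight to one of the first $j$ entries. Suppose that the moves at
times $t<t'$ have level $j$ and the same signature, and that all moves between
them have level at least $j$. Then the first $j$ numbers do not decrease from
$t$ to $t'$. By maximality at time $t$ they do not change, so no move in
$(t,t']$ is $j$-active.

Let $A_j$ be the supremum of the number of $j$-active moves in a period whose
moves all have level at least $j$; thus $A_{2m+1}=0$. Cut such a period into
blocks after each move of level exactly $j$. A block contains at most
$A_{j+1}+1$ moves that are $j$-active. The complete blocks that contain such a
move end with distinct signatures, by the previous paragraph. Hence
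$A_j\le(\Sigma+1)(A_{j+1}+1)$, and $A_j+1\le A:=(\Sigma+2)^{2m}$ for all
$j\ge1$.

By $(*)$, an entry arrives in place $i$ as a merger of at most $3m$ entries
that are new or come from later places. While it stays there, it gains
positive links in at most $A_i$ moves, each time from at most $3m$ such
entries. By downward induction on $i$, it accounts for at most
$(3mA)^{2m+1-i}$ positive links. So every lineage has at most
$B=2m(3mA)^{2m}$ positive links.

\emph{Step 4: all traces.}
Define the \emph{penalised} weight of a trace by adding $\gamma W_2/B$ for each
positive link. In the trace game, \pz{} follows the strategy of Step~3 and
makes the selections herself, so that the lineage of each slot has maximal
penalised weight among the traces ending in it. This is possible by induction
on the length of the play. Every trace then has penalised weight at most
$W_3+\gamma W_2\le(1+\gamma)^{2m+1}W_2\le2W_2$, and thus at most $2B/\gamma$
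positive links. Together with Step~1 we have lost a factor of at most
$(1+\gamma)^{2m+2}\le1+\eta$. Finally, $\log W_2=O(\log S+m\log(N/\gamma))$,
so $2B/\gamma$ is bounded as claimed.
\end{proof}

\begin{cor}\label{cor:unit}
Let all weights be $0$ or $1$. If \pz{} wins with some bound, then she wins
with bound $(4fS)^{2f}$.
\end{cor}

\begin{proof}
Let $W$ be the least integer bound, and assume $W\ge2$. Lemma~\ref{lem:sparse}
with $N=W$ and $\eta=\frac12$ gives $W\le(2S\log_2W)^f$. As
$\log_2W\le2fW^{1/(2f)}$, we get $W\le(4fS)^f\sqrt W$.
\end{proof}

By symmetry, both statements also hold for \po.

\section{Gap Games}\label{sec:gap}

\begin{defi}
A state of a \emph{gap arena} is a position together with points
$0=p_0<p_1<\dots<p_k=1$, where $k$ depends only on the position, and $k=1$
initially. An edge either deletes a specified, possibly empty, set of inner
points, or lets the owner of its source insert a point strictly inside a
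specified gap $(p_g,p_{g+1})$. In a \emph{gap game}, each terminal position
has as payoff either $\infty$ or a linear form in the gap lengths with
non-negative rational coefficients. An infinite play has payoff $\infty$ if it
satisfies the parity condition, and $0$ otherwise. The \emph{value} is the
supremum of the payoffs that \pz{} can guarantee.
\end{defi}

\begin{exa}
Let \pz{} cut a gap in two, and let \po{} choose the part with which to
continue. If the payoff is the length that remains after $\ell$ rounds, the
value is $2^{-\ell}$. In a hybrid system a clock can count the rounds, with
$\ell$ written in binary. This gives doubly exponentially small values.
\end{exa}

\subsection{From Interval Games to Gap Games}

Let $\G$ be an initialised interval parity game with $M$ variables. In every
reachable state we have $y_i=\delta_i(v)x_i$, where the clock $x_i$ measures
the time since the last reset of $y_i$. So we may assume that all variables
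are clocks (cf.\ \cite[Section~4.1]{FK12}). Each payoff is then a constant,
possibly infinite, or $ax+b$ with $a\ne0$ and $b$ finite. We discard labels
with no possible delay, and change the unit of time so that all finite
endpoints of intervals are integers. One more clock $x_0$ measures the current
delay.

Let $H$ exceed all finite endpoints by at least $2$. We define a gap arena
$\A_H$ that simulates $\G$. The current time is a point
$p_{\rm now}\in[0,1]$, and a \emph{tick} takes it from $1$ back to $0$. For
each clock $x$ we keep the point $p_x$ at which it was last reset. If $h_x$
ticks have occurred since then, we have
\begin{equation}\label{eq:clock}
x=h_x+p_{\rm now}-p_x .
\end{equation}
A position stores the location, which points are $p_{\rm now}$ and the $p_x$,
and the numbers $\min(h_x,H)$. Inner points that are no longer needed are
deleted. By \eqref{eq:clock}, the position determines which constraints hold,
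and so whether the play of $\G$ ends. To make a move of $\G$, its owner
chooses a usable label $(I,\overline C,R)$, resets $x_0$, and enters a loop
that he or she must leave. In the loop the player may advance $p_{\rm now}$ to
a later point, old or newly inserted, or tick if $p_{\rm now}=1$. If
$x_0\in I$, the player may leave and reset the clocks in $R$.

Every delay can be realised by finitely many of these steps, and a player who
does not complete a move loses. So either player can guarantee the same
payoffs as in $\G$. The arena has size $(|\G|H)^{O(M+1)}$, uses $O(M+1)$
points, and has at most two new priorities.

\begin{lem}\label{lem:U}
One can compute an integer $U=2^{\poly(|\G|)}$ such that $|\val\G|\le U$
whenever $\val\G$ is finite.
\end{lem}

\begin{proof}
Take the least admissible integer $H$. We turn $\A_H$ into a trace game for
\po, ignoring the points. After each move he may \emph{abandon} some clocks,
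and a clock remains abandoned until it is reset. The slots are the clocks that
are not abandoned. Each slot is linked to itself on every edge that neither
resets nor abandons it, with weight $1$ on ticks and $0$ otherwise. He loses
at a terminal position if its payoff is $\infty$, or is $ax+b$ with $a>0$ and
$x$ abandoned.

If $\val\G<\infty$, he has a strategy that guarantees a payoff at most some
finite $c$. Choose $W$ such that $a(W-1)+b>c$ for all payoffs with $a>0$. He
follows this strategy in an accompanying play with points, and abandons $x$
when $h_x$ reaches $W$. This wins the trace game with bound $W$. By
Corollary~\ref{cor:unit} he wins it with a bound $W_0=2^{\poly(|\G|)}$. When
the resulting strategy is used in $\A_H$, with arbitrary insertions, every
clock that is not abandoned is at most $W_0+1$. So all payoffs are at most
$2^{\poly(|\G|)}$. The lower bound is symmetric.
\end{proof}

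\begin{lem}\label{lem:togap}
Given $\G$ and $r=p/q$, one can construct in exponential time a gap game with
value $\max(\val\G-r,0)$. It has polynomially many points and priorities, and
its coefficients have polynomial length. For fixed $\G$, the numbers of points
and priorities are constant, and the construction takes time polynomial in
$|p|$ and $q$.
\end{lem}

\begin{proof}
Refine the unit of time so that $\kappa=(r-b)/a$ is an integer for each payoff
$ax+b$. Choose $H$ so large that, for $x\ge H-1$, each such payoff has the sign
of $a$ and absolute value greater than $U+1$. We can take $H$ exponential, and
$H=O(q)$ for fixed $\G$. At terminal positions of $\A_H$ that store $H$ for
the clock $x$, replace $ax+b$ by $\pm\infty$ according to the sign of $a$. A
strategy of \pz{} that guarantees at least $-U-1$ never meets a payoff that we
have lowered, and symmetrically for \po. By Lemma~\ref{lem:U} the value is
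unchanged.

Now replace each payoff $u$ by $\max(u-r,0)$, which acts on the value in the
same way. The gap lengths $\ell_g$ sum to $1$, so a non-negative constant is a
linear form in them. For the other finite payoffs, \eqref{eq:clock} gives
\[ ax+b-r=a\sum_g(h_x-\kappa+\epsilon_g)\,\ell_g , \]
where the $\epsilon_g$ depend only on the position and lie all in $\{0,1\}$ or
all in $\{0,-1\}$. The integers $h_x-\kappa+\epsilon_g$ differ by at most $1$,
so they are all non-negative or all non-positive. The new payoff is thus a
linear form with non-negative coefficients.
\end{proof}

\subsection{From Gap Games to Hybrid Systems}

Identify $0$ with $1$, and let $|xy|\in[0,1)$ be the length of the forward arc
from $x$ to $y$ on the resulting circle.

\begin{lem}\label{lem:tosys}
Let $\Gamma$ be a gap game in which all priorities are $0$ and each finite
payoff is the length of an arc between two of the points. For $k\in\mathbb N$,
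one can construct a system $\K$ whose variables are clocks, such that
$\sem{\varphi_0}=k+\val\Gamma$.
\end{lem}

\begin{proof}
Let $P_0,P_1,P_2$ take the values $\pm\infty$ and partition the locations into
those of \pz, those of \po, and final ones. The model-checking game of
$\varphi_0$ then amounts to the following. The owner of a location moves, and
loses if stuck. A final location pays $y$, and an infinite play pays $\infty$.

A point $p$ of the circle is represented by a clock that is reset exactly at
the times congruent to $p$ modulo $1$. A move of $\Gamma$ takes one time unit.
Its owner chooses the edge and then visits the points in their known order.
For each point, he or she chooses a delay in $[0,1]$, after which a transition
without delay checks that the clock of this point equals $1$, and resets it.
For an insertion the player makes one more stop, at which the clock of the
left neighbour must be positive and that of the right neighbour less than $1$,
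and resets a spare clock. Clocks of deleted points become spare. For a payoff
$|pp'|$, \pz{} visits points in the same way up to $p$, resets $y$, continues
to $p'$, waits $k$ time units and enters a final location. For the payoff
$\infty$ we use a location of \po{} without successors.
\end{proof}

\section{Demand Games}\label{sec:demand}

In a gap game, \pz{} only needs lower bounds on distances. We now let her
state these bounds instead of placing points.

\begin{defi}
A \emph{demand game} is an arena with at most $m$ slots per position. Each
edge carries constraints $x\ge y$ or $x\ge y+z$, where $x$ is a slot of its
source and $y\ne z$ are slots of its target. The initial position has one
slot, which holds $1$. After each move, \pz{} fills the slots of the new
position with non-negative reals, the \emph{demands}, so that the constraints
hold. A slot that occurs in no constraint of the edge gets $0$. Payoffs and
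the value are defined as for gap games, with linear forms in the demands.
\end{defi}

Demands never exceed $1$, and \pz{} can always choose $0$. Throughout, $C\ge2$
is such that all non-zero coefficients lie in $[1/C,C]$. We write $\fl u_N$
for $\fl{Nu}/N$. This function is monotone and superadditive. So she can
replace every demand $u$ by $\fl u_N$, at a loss of at most $mC/N$.

\subsection{Eliminating the Points}

\begin{lem}\label{lem:demand}
A gap game $\Gamma$ of size $S$ with at most $k$ gaps can be transformed into
a demand game $\D$ with the same value and coefficients. It has size $O(S)$,
has $O(k^2)$ slots, and uses one more priority.
\end{lem}

\begin{proof}
For $i<j$ there is a slot $x_{ij}$ for the pair $(p_i,p_j)$. Payoffs use
$x_{i,i+1}$ in place of the gap lengths. Whenever a slot is kept across an
edge, a constraint says that its demand does not increase. A deletion keeps
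the slots of the remaining pairs. An insertion of $z$ into $(p_g,p_{g+1})$
keeps all $x_{ij}$, and creates slots $L_i$ for $(p_i,z)$ and $R_j$ for
$(z,p_j)$. Here and below, $i\le g<j$. If \pz{} inserts, the constraints are
$x_{ij}\ge L_i+R_j$.

If \po{} inserts, \pz{} first chooses the $L_i$ subject to $x_{ig}\ge L_i$ for
$i<g$, and $L_g=0$. She then enters a loop that she must leave. In each round
she has two options.
\begin{enumerate}[(a)]
\item She chooses the $R_j$ subject to $x_{g+1,j}\ge R_j$ for $j>g+1$, and
$R_{g+1}=0$. The insertion is completed with $(L,R)$.
\item She chooses $R_j$ and further demands $L'_i$ subject to
$x_{ij}\ge L'_i+R_j$. Then \po{} either completes the insertion with $(L,R)$,
or starts a new round with $L'$ in place of $L$.
\end{enumerate}

\emph{$\val\Gamma\ge\val\D$.}
Fix $0<\lambda<1$ and a strategy that guarantees $c>0$ in $\D$. In $\Gamma$,
\pz{} simulates it and keeps $p_j-p_i>\lambda x_{ij}$ for all pairs. At her
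own insertions she needs $\max_i(p_i+\lambda L_i)<z<\min_j(p_j-\lambda R_j)$.
The constraints show that such a $z$ exists, and it lies in the gap. If \po{}
inserts $z$, she simulates the loop and keeps $z-p_i>\lambda L_i$ for all $i$.
This holds initially because $z>p_g$. In case (a) we have
$p_j-z>\lambda R_j$ for all $j$, because $z<p_{g+1}$. In case (b) she
completes the insertion if $p_j-z>\lambda R_j$ for all $j$. Otherwise some $j$
has $p_j-z\le\lambda R_j$, so $z-p_i>\lambda L_i'$ for all $i$, and she starts
a new round. The loop ends because $c>0$. She thus guarantees $\lambda c$.

\emph{$\val\D\ge\val\Gamma$.}
Fix $N$ and a strategy that guarantees $c$ in $\Gamma$. In $\D$, \pz{}
simulates it and keeps $x_{ij}=\fl{p_j-p_i}_N$. Her own insertions are legal by
superadditivity. For an insertion of \po, choose $\zeta>0$ such that
$\fl{u+\zeta}_N=\fl u_N$ for $u=0$ and for each distance $u$ between the
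present points. Choose $z_1<\dots<z_\ell$ in the gap such that consecutive
members of $p_g,z_1,\dots,z_\ell,p_{g+1}$ differ by at most $\zeta$. In round
$t$ she plays
\[ L_i=\fl{z_t-p_i}_N,\qquad R_j=\fl{p_j-z_t}_N,\qquad
L_i'=\fl{z_{t+1}-p_i}_N, \]
using option (b) for $t<\ell$ and option (a), without $L'$, for $t=\ell$. We
have $L_i'+R_j\le\fl{p_j-p_i+\zeta}_N=x_{ij}$, and the constraints at the two
ends hold for the same reason. If the insertion is completed in round $t$, she
lets \po{} insert $z_t$ in the simulation. She guarantees $c-kC/N$, and $N$ is
arbitrary.
\end{proof}

\subsection{Discrete Demands}

\begin{prop}\label{prop:approx}
Given a demand game $\D$ and $n\ge1$, one can compute
$s\in\mathbb Q\cup\{\infty\}$ with $(1-\frac1{n+1})\val\D\le s\le\val\D$. The
time is polynomial in $(Sn\log_2 C)^{\poly(m,d)}$ and the length of the
coefficients.
\end{prop}

\begin{proof}
Replacing $n+1$ by $n$, we aim for the factor $1-1/n$, where $n\ge2$. We will
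give a rational $\xi>0$ and an integer $K$, with $1/\xi$ and $K$ at most
$(Sn\log_2C)^{\poly(m,d)}$, such that \pz{} loses at most this factor when
restricted to the demands
\[ \Delta=\{0\}\cup\{(1+\xi)^{-k}:0\le k\le K\}. \]
The restricted game is finite, of size $O(S|\Delta|^{2m})$. Its value $s$ is
found by solving one parity game for each possible payoff, and $s\le\val\D$.
If $\val\D=0$ there is nothing to prove. If $\val\D=\infty$, she can avoid all
finite payoffs, since these are at most $mC$, and she can do so with zero
demands. So assume $0<\val\D<\infty$.

\emph{Demands as traces.}
For a finite set $\Omega$ of positive reals, define a trace game $\T(\Omega)$
on the arena of $\D$. Instead of choosing demands, \pz{} declares which slots
are \emph{live}. The initial slot is live. A live slot of the target of an
edge must occur in some constraint, and all constraints in which it occurs
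must have a live left side. A constraint with left side $x$ and exactly one
live slot $y$ on the right gives the link $(x,y,0)$. For $x\ge y+z$ with $y,z$
both live, she chooses links $(x,y,w)$ and $(x,z,w')$ with $w,w'\in\Omega$ and
$e^{-w}+e^{-w'}\le1$. Terminal positions with payoff $\infty$ are won; the
others are treated below. This game has size $S(|\Omega|+1)^{\poly(m)}$.

Any play of $\T(\Omega)$ yields legal demands in $\D$. Give a live slot the
demand $e^{-w}$, where $w$ is the largest weight of a trace ending in it, and
give the other slots $0$. The demands remain legal if we first increase some
weights.

\emph{A lower bound on the value.}
For some $N_0$, \pz{} can guarantee a positive payoff with multiples of
$1/N_0$. Consider $\T(\{1\})$, where a terminal position is won if some live
slot has a positive coefficient. She declares the positive demands live. The
demand strictly decreases along each link of weight $1$, so she wins with
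bound $N_0$. By Corollary~\ref{cor:unit} she wins with a bound
$W_0=S^{\poly(m,d)}$. Hence $\val\D\ge e^{-W_0}/C$.

\emph{A sparse strategy.}
By this lower bound, we can compute an integer $\Lambda=O(W_0+\log(nmC))$ such
that $N=2^\Lambda$ satisfies $mC/N\le\val\D/(4n)$. Then \pz{} has a strategy
$\sigma$ that uses multiples of $1/N$ and guarantees
$c=(1-\frac1{2n})\val\D$. Put
\[ \eta=\frac1{12n\Lambda},\qquad W=3\Lambda,\qquad
\Omega=\{(1+\eta)^k/N:k\in\mathbb N\}\cap[0,2\Lambda], \]
so that $|\Omega|=O(\Lambda/\eta)$. We add a last move to $\T(\Omega)$ at each
terminal position with a payoff $\sum_yc_yy$. For each live $y$, \pz{} chooses
a multiple $u_y\in[0,W]$ of $\eta$, which gives a link $(y,y,W-u_y)$. She wins
if
\[ \sum_{y\text{ live}}c_ye^{-u_y}\ \ge\ e^{-2\eta\Lambda}c . \]

She wins this game with bound $W$ by following $\sigma$ and declaring the
positive demands live. Indeed, if $x\ge y+z$ and $y,z>0$, then
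$1/N\le\ln(x/y)\le\Lambda$. She gives the link from $x$ to $y$ the least
weight in $\Omega$ that is at least $\ln(x/y)$, and does the same for $z$.
This is legal, and exceeds the logarithm by a factor of at most $1+\eta$. By
telescoping, a trace ending in a demand $y$ has weight at most
$(1+\eta)\ln(1/y)\le\ln(1/y)+\eta\Lambda$. In the last move she rounds this
bound up to a multiple $u_y$ of $\eta$. Then $u_y\le\ln(1/y)+2\eta\Lambda\le
W$, and she wins.

All positive weights are at least $\min(1/N,\eta)$. Lemma~\ref{lem:sparse}
therefore gives a strategy that wins with bound $(1+\eta)W$ and has at most
$B$ positive links on each trace, for a computable integer
$B=(Sn\log_2C)^{\poly(m,d)}$. Let $\xi=\eta/B$, and round all weights up to
multiples of $\ln(1+\xi)$. This adds at most $\eta$ to each trace. Traces now
weigh at most $4\Lambda$, so the demands obtained from them lie in $\Delta$
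for $K=\lceil8\Lambda/\xi\rceil$. At a terminal position of $\D$, every trace
ending in $y$ weighs at most $u_y+\eta W+\eta\le u_y+4\eta\Lambda$. The payoff
is therefore at least $e^{-6\eta\Lambda}c\ge(1-\frac1n)\val\D$.
\end{proof}

\section{Games with a Prescribed Value}\label{sec:conv}

Fix an irrational, sharply approximable $\tau\in(0,1)$. We build a gap game
with value $\tau$. The idea is that \pz{} can prove lower bounds on the length
of an arc by cutting it, modulo $1$, into pieces of length at least $\tau$.
Choosing the cuts requires a computation, whose memory is again stored in
arcs. If she tampers with this memory, a second computation of \emph{coarser}
precision exposes her.

\subsection{Measuring Arcs}

We write $\{u\}=u-\fl u$. An \emph{addition chain} is a sequence
$\alpha_1=1,\alpha_2,\dots,\alpha_\ell$ in which each later term is given as
$\alpha_j=\alpha_{j'}+\alpha_{j''}$ with $j',j''<j$.

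\begin{lem}\label{lem:chain}
Given integers $0<i<Q$, one can compute in time polynomial in $Q$ an addition
chain and all the integers $\fl{\alpha_j\tau}$, such that
$(i-1)/Q<\{\alpha_\ell\tau\}<i/Q$.
\end{lem}

\begin{proof}
Run the algorithm for $\tau$ with $n=16Q$ on all $p/q$ with $1\le q\le8Q$ and
$0\le p\le q$. This gives the sign of each $q\tau-p$, hence each
$\fl{q\tau}$, and an estimate of $|q\tau-p|$ with relative error at most
$1/(16Q)$. Take the pair $(p,q)$ with the least estimate $\tilde\epsilon$, and
put $\epsilon=|q\tau-p|$. By Dirichlet's theorem some pair has
$|q\tau-p|\le1/(8Q)$. Hence $\tilde\epsilon\le1/(4Q)$, and
$|\epsilon-\tilde\epsilon|\le\tilde\epsilon/(8Q)$.

Let $\beta=(i-\frac12)/Q$ if $q\tau>p$, and $\beta=1-(i-\frac12)/Q$ otherwise.
The integer $N=\fl{\beta/\tilde\epsilon}$ is positive and has polynomially
many bits, and
\[ |N\epsilon-\beta|\le\tilde\epsilon+N\tilde\epsilon/(8Q)<1/(2Q). \]
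In particular $N\epsilon<1$. For $1\le k\le N$, the pair
$(\fl{kq\tau},\{kq\tau\})$ is thus $(kp,k\epsilon)$ if $q\tau>p$, and
$(kp-1,1-k\epsilon)$ otherwise. So $\{Nq\tau\}$ lies in the required interval.
Take the chain $1,2,\dots,q$, and continue to $Nq$ by doubling and adding $q$.
\end{proof}

For $j>1$, the carry
$k_j=\fl{\alpha_j\tau}-\fl{\alpha_{j'}\tau}-\fl{\alpha_{j''}\tau}$ is $0$ or
$1$. The \emph{measuring game} of a chain is played on triples $(x,y,j)$,
where $x,y$ are points of the circle. If $j=1$, it ends with payoff $|xy|$.
Otherwise \pz{} chooses a point $z$ with
\[ |xz|+|zy|=|xy|+k_j , \]
and \po{} continues with $(x,z,j')$ or with $(z,y,j'')$. The condition on $z$
depends only on the order of $x,y,z$, and can always be met.

\begin{lem}\label{lem:measure}
If $|xy|\ge\{\alpha_j\tau\}$, then \pz{} can guarantee at least $\tau$ from
$(x,y,j)$. If $|xy|<\alpha_jc-\fl{\alpha_j\tau}$ for a real $c$, then \po{}
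can force a payoff less than $c$.
\end{lem}

\begin{proof}
Put $v_j(c)=\alpha_jc-\fl{\alpha_j\tau}$. Then $v_1(c)=c$ and
$v_{j'}(c)+v_{j''}(c)=v_j(c)+k_j$. The second claim follows by induction on
$j$. For the first, we have $v_{j'}(\tau)+v_{j''}(\tau)\le|xy|+k_j<2$. So
there are $\ell'\in[v_{j'}(\tau),1)$ and $\ell''\in[v_{j''}(\tau),1)$ with sum
$|xy|+k_j$. The point $z=x+\ell'$ has $|xz|=\ell'$ and $|zy|=\ell''$, and
again induction applies.
\end{proof}

\subsection{Disputes}

A \emph{dispute} concerns four points $a,b,a',b'$ with $a\ne b$, and the claim
of \pz{} that $|ab|\le|a'b'|$. It is played as follows.
\begin{enumerate}[(1)]
\item \po{} chooses an integer $Z\ge20$ and an integer $0<i<Q$, where $Q=Z^4$.
\item \pz{} chooses either the arc $(a',b')$ and the chain for $(i,Q)$, or the
arc $(b,a)$ and the chain for $(Q-i,Q)$.
\item The measuring game is played on this arc, starting at the end of the
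chain.
\end{enumerate}

\textbf{A counter program.}
Once $Z$ is chosen, these rules can be run by a finite program with finitely
many counters in $\{0,\dots,Z\}$, one of which holds $Z$. The program resets,
increments and compares counters, and offers choices to the players. Copying,
decrementing, halving and doubling can be done by counting up from zero. So a
fixed number of counters provides any fixed multiple of $\log Z$ bits of
Turing machine memory, which is enough for $i$ and the current index $j$. The
chain itself is not stored. Whenever its length, or a triple $(j',j'',k_j)$, is
needed, \pz{} writes down the answer, and \po{} may accept or contest it. By
Lemma~\ref{lem:chain}, correctness of the answer is decidable in time
polynomial in $Z$. By \cite{CKS81} it is therefore decided by an alternating
machine that uses space $O(\log Z)$ and halts on all branches. A contested
answer is settled by playing this machine, with payoff $\infty$ if it accepts
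and $0$ if it rejects. If the counters work correctly, all plays of the
program are finite.

\textbf{Storing the counters.}
At the start of each dispute, \po{} chooses one of two modes. In the
\emph{finite mode}, $Z=20$ and the counters are part of the position. In the
\emph{geometric mode}, he picks a point $u\ne0$, and a counter with value $j$
is stored as the point at distance $2j|0u|$ from $0$. He chooses $Z$ by
incrementing a counter at least $20$ times.

The basic operation is the \emph{shift} of a point $x$. Here \pz{} picks a
point $x'$, and claims that $|xx'|=|0u|$. Then \po{} may discard the present
dispute and start a new one, about $|xx'|\le|0u|$ (if $x\ne x'$) or about
$|0u|\le|xx'|$. If he does not, $x$ is replaced by $x'$, except that the game
ends with payoff $\infty$ if $|0x'|<|0x|$. An increment consists of two
shifts, and a reset copies the point $0$. To test $j\le j'$, we shift a copy
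of the point for $j'$ once, and check whether the point for $j$ lies before
it.

The game $\Gamma_\tau$ begins with \po{} choosing points $a\ne b$, followed by
a dispute about $|ab|\le|ab|$. All infinite plays have payoff $\infty$. Only a
bounded number of points are in use at any time, and all rules depend only on
their order. So $\Gamma_\tau$ is a gap game of the kind required in
Lemma~\ref{lem:tosys}; note that the payoff $0$ is the arc length $|00|$. It
can be constructed from an algorithm for $\tau$ and a polynomial bound on its
running time.

\begin{prop}\label{prop:real}
The value of $\Gamma_\tau$ is $\tau$.
\end{prop}

\begin{proof}
Let \pz{} make all shifts exactly and give correct answers. Then every
disputed claim is true, and the counters work correctly unless the game ends
with $\infty$. In step (2) she takes $(a',b')$ if $|a'b'|\ge i/Q$. Otherwise
$|ab|<i/Q$, so $|ba|>(Q-i)/Q$, and she takes $(b,a)$. By
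Lemmas~\ref{lem:chain} and~\ref{lem:measure} she obtains at least $\tau$.

For the upper bound, let \po{} play the geometric mode as follows. For his
intended $Z$ he takes $|0u|=1/(4Z)$. If a shift has an error greater than
$Z^{-3}$, he disputes the inequality that it violates. He contests every wrong
answer. As long as no new dispute starts, each counter point results from at
most $2Z+1$ shifts of the point $0$. It is thus within
$(2Z+1)Z^{-3}<1/(8Z)$ of its intended place. So no shift passes $0$, and all
tests are correct, because the points they compare should differ by at least
$1/(4Z)$. The program therefore runs correctly, unless a new dispute starts
about a claim that fails by more than $Z^{-3}$.

We show that \po{} can force a payoff less than $\tau$ in any dispute with
$w=|ab|-|a'b'|>0$. Let $Z$ be the least integer with $Z\ge20$ and $3Z^{-4}<w$.
We argue by induction on $Z$. He chooses this $Z$, in the finite mode if
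$Z=20$. Since $Qw>3$, he can choose $0<i<Q$ with
\[ |a'b'|\le\frac{i-1}Q\qquad\text{and}\qquad
|ba|=1-|ab|\le\frac{Q-i-1}Q . \]
Whichever arc she takes, it is shorter than the number $\{\alpha_\ell\tau\}$
of its chain. If the program runs correctly, he forces a payoff less than
$\tau$ by Lemma~\ref{lem:measure}, or the payoff $0$ after a wrong answer.
Otherwise $Z>20$, and a new dispute starts about a claim that fails by more
than $Z^{-3}\ge3(Z-1)^{-4}$. The induction hypothesis applies to it.

Finally, let $c>\tau$. At the start, \po{} takes $|ab|=\frac12$, the geometric
mode with an even $Z$ such that $1/Q<c-\tau$, and $i=Q/2$. Both arcs have
length $\frac12$, and their chain satisfies
\[ \alpha_\ell c-\fl{\alpha_\ell\tau}\ \ge\ \{\alpha_\ell\tau\}+(c-\tau)\ >\
\tfrac12 . \]
So he either forces a payoff less than $c$ by Lemma~\ref{lem:measure}, or wins
a contested answer, or reaches a dispute about a false claim. In each case the
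payoff is less than $c$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $v=\sem\varphi$. Apply Lemmas~\ref{lem:togap} and~\ref{lem:demand} and
Proposition~\ref{prop:approx} to the model-checking game of $\varphi$ with
$r$, and to that of $\neg\varphi$ with $-r$. We obtain $s^+$ and $s^-$, which
approximate $\max(v-r,0)$ and $\max(r-v,0)$ with relative error at most $1/n$.
One of them is infinite exactly if $v$ is. Otherwise $s=r+s^+-s^-$ is as
required. The parameters $S$ and $n$ are at most exponential in the input
length, and $m$, $d$ and $\log C$ are polynomial, so the time is exponential.
For fixed $\K$ and $\varphi$, the parameters $m$ and $d$ are constant, and $S$
is polynomial in $|p|$ and $q$. For an additive error, take $r=0$ and replace
$n$ by $2nU$, with $U$ from Lemma~\ref{lem:U}.
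\end{proof}

\begin{rem}
Exponential time is necessary, even with one clock and additive error
$\frac13$. In a countdown game, the first player repeatedly picks a positive
duration $t$ that is available in the current state and does not exceed the
remaining budget. The opponent picks a transition of this duration. Deciding
whether the first player can use up exactly the initial budget $c$ is
\textsc{Exptime}-complete \cite{JSL08}. Use a clock $y$ that is never reset.
From a state $s$, allow a move without delay to $(s,t)$ if $y\le c-t$, and to
a location without successors if $y=c$. From $(s,t)$, allow the transitions of
duration $t$, with delay $t$. With constant predicates $0$ and $1$, the
formula $((\mu X.\Diamond\Box X)\wedge1)\vee0$ has value $1$ if the first
player wins, and $0$ otherwise.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly (3) implies (1), and Theorem~\ref{thm:alg} shows that (1) implies (2).
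Assume (2). Sharp approximability is preserved by changing the sign and by
adding integers. Using $\neg\varphi_0$ if necessary, we may assume $\tau\ge0$.
If $\tau$ is rational, a single transition with delay $\tau$ to a final
location suffices. Otherwise apply Proposition~\ref{prop:real} to $\{\tau\}$,
and Lemma~\ref{lem:tosys} with $k=\fl\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thr}]
For rational $\theta$, apply Theorem~\ref{thm:alg} with $r=\theta$ and $n=2$.
Then $s-\theta$ has the sign of $\sem\varphi-\theta$. If $\theta$ is
computable but not sharply approximable, then $\sem\varphi\ne\theta$, and we
approximate both numbers until they separate. If $\theta$ is not computable,
the problem is undecidable already for constant predicates.

Now let $\theta$ be irrational and sharply approximable. Let $\beta_T>0$ be
its distance from the set of fractions with denominator at most $T$. Run the
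algorithm for $\theta$ with $n=100T$ on those fractions between $\fl\theta$
and $\fl\theta+1$. Take the fraction $r$ and answer $s$ for which $|s-r|$ is
least, and put $\theta_T=s-\sqrt2\,|s-r|/(20T)$. Since
$|\theta-s|\le\beta_T/(50T)$ and $|s-r|$ is within one per cent of $\beta_T$,
we have
\[ 0<\theta-\theta_T<\beta_T/(4T). \]
The number $\theta_T$ is an irrational element of $\mathbb Q(\sqrt2)$,
computed exactly in time polynomial in $T$.

Given a Turing machine, let $\tau=\theta_T$ if it halts in step $T$, and
$\tau=\theta$ if it never halts. To approximate $\tau$ on input $(p,q,n)$, run
the machine for $\max(q,n)$ steps. If it halts, evaluate $\theta_T$;
polynomially many digits suffice by Liouville's inequality for quadratic
irrationals. If it does not, then $|\tau-\theta|\le|\theta-p/q|/(4n)$, and the
answer of the algorithm for $\theta$ on $(p,q,4n)$ is correct for $\tau$. This
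algorithm and a polynomial bound on its running time can be computed from the
machine, and $\fl\tau=\fl\theta$. So we can construct a system and a formula
with value $\tau$. This value is at least $\theta$ if and only if the machine
never halts.
\end{proof}

The complexity of approximation and the set of possible values are thus both
determined. The number of clocks in our construction depends on the degree of
the running time for $\tau$, and we do not know which numbers occur for a
given number of variables. In particular, we leave open how many variables are
needed for an irrational value. We have also made no attempt to optimise the
polynomial in Lemma~\ref{lem:sparse}, which would be the first step towards a
practical algorithm.

\end{document}
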